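\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\owedge}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}

\numberwithin{equation}{section}

\begin{document}

\title[Bandwidth and the maximum principle]{Bandwidth, positive isotropic curvature and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the bandwidth theorem of Chow and Zhu for manifolds with positive isotropic curvature (PIC). We show that under their curvature and boundary assumptions the relevant Betti number vanishes, whatever the width. We also recover their focal radius estimates, with smaller constants and in every dimension $n\geq 4$. The proof applies the maximum principle, on a single ball touching the boundary, to the norm of an ordinary harmonic form.
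\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the metric inequalities of Chow and Zhu \cite{CZ24} for manifolds with positive isotropic curvature (PIC) from the maximum principle. The PIC condition goes back to Micallef and Moore \cite{MM}, who showed that it forces a closed simply connected manifold to be a topological sphere. It has been studied through minimal surfaces \cite{MM, Fra03}, through Ricci flow \cite{Ham97, Bre19}, and through the Bochner technique. Only the last of these is needed here. It rests on the discovery of Micallef--Wang \cite{MW93} and Seaman \cite{Sea} that, in even dimensions, PIC makes the Weitzenb\"ock curvature positive on two-forms. We begin with the terminology. Our sign convention makes $R_{1212}$ a sectional curvature.

\begin{definition}\label{def;PIC}
A Riemannian manifold is \emph{$\sigma$-PIC}, where $\sigma>0$, if every orthonormal four-frame satisfies
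\[ R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq\sigma. \]
In \cite{CZ24} this is written $R-\frac18\sigma\, g\owedge g\in C_{PIC}$.
\end{definition}

\begin{definition}\label{def;convex}
Let $\nu$ be the outward unit normal of $\partial M$, and let $A(X,Y)=g(\nabla_X\nu,Y)$ be the second fundamental form.\footnote{This is the tensor used in the proofs of \cite{CZ24}. In the statements there it is misprinted as $g(X,\nabla_\nu Y)$.} For $\delta\geq 0$, we call $\partial M$ \emph{$(k,\delta)$-convex} if
\[ A(X_1,X_1)+\cdots+A(X_k,X_k)\geq-\delta \]
whenever $X_1,\dots,X_k\in T(\partial M)$ are orthonormal.
\end{definition}

\begin{definition}\label{def;focal}
Let $\Sigma\subset M$ be a closed embedded hypersurface with a unit normal field $\nu$. As in \cite{CZ24}, its \emph{focal radius} $r_f(\Sigma,M)$ is the supremum of the numbers $r$ for which
\[ \Phi:\Sigma\times[0,r]\to M,\qquad \Phi(x,t)=\exp_x(-t\nu(x)), \]
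is defined, injective and free of critical points. We write $r_f$ for $r_f(\partial M,M)$.
\end{definition}

A Riemannian band is a manifold with two boundary components $\partial_-M$ and $\partial_+M$, and its width is the distance between them. Gromov \cite{Gro18} bounded the width of torical bands in terms of a positive lower bound for the scalar curvature. Cecchini and Zeidler \cite{CeZ} obtained such bounds for spin bands from a Dirac operator with a potential. The main result of Chow and Zhu is the following counterpart for isotropic curvature.

\begin{maintheorem}[{\cite[Theorem 2]{CZ24}}]\label{main;bandwidth}
Let $(M^n,g)$ be a compact Riemannian band of even dimension $n\geq4$, and let $\Lambda\geq0$ be the least number with $Ric\geq-(n-1)\Lambda^2$. Let $\sigma>0$ and
\begin{equation}\label{delta;small}
0\leq\delta<\min\left\{\frac{(n-2)\sigma}{10(n-1)\Lambda},\ \frac{(n-3)\sigma r_f}{8(n+1)},\ \frac{\sqrt\sigma}{2}\right\},
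\end{equation}
where the first entry is $+\infty$ if $\Lambda=0$. Assume that
\begin{itemize}
\item[(i)] $M$ is $\sigma$-PIC;
\item[(ii)] for some $k\in\{2,n-2\}$, we have $b_k(M)\neq0$ and $\partial M$ is $(k,\delta)$-convex.
\end{itemize}
Then
\begin{equation}\label{width;bound}
\dist(\partial_-M,\partial_+M)\leq\frac{51}{\sqrt\sigma}\,\tan^{-1}\left(\frac{\delta}{\sqrt\sigma}\right).
\end{equation}
\end{maintheorem}

The proof in \cite{CZ24}, which is the only one we know of, deforms $d+d^*$ in the manner of Witten \cite{Wit82}. It requires a Hodge theorem for the deformed operator, Clifford algebra identities for two boundary conditions, several integral estimates, a cut-off function, and comparison theorems for the distance to a hypersurface.

We use none of these. Instead we take an ordinary harmonic $k$-form $\omega$ and look at a point where $u=|\omega|$ is largest. The curvature assumption gives $\Delta u\geq\frac{n-2}{2}\sigma u$, so this point lies on the boundary. There the convexity assumption bounds the normal derivative of $u$ from above, while a comparison with one explicit function on an inscribed ball bounds it from below. The two bounds give the following inequality.

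\begin{maintheorem}\label{main;inequality}
Let $(M^n,g)$ be a compact Riemannian manifold with boundary, of even dimension $n\geq4$. Let $\sigma>0$ and $\delta,\Lambda\geq0$. Assume that
\begin{itemize}
\item[(i)] $M$ is $\sigma$-PIC and $Ric\geq-(n-1)\Lambda^2$;
\item[(ii)] for some $k\in\{2,n-2\}$, we have $b_k(M)\neq0$ and $\partial M$ is $(k,\delta)$-convex.
\end{itemize}
Then
\begin{equation}\label{key;inequality}
\frac{n-2}{2}\,\sigma\leq\delta^2+(n-1)\Lambda\delta+\frac{n\delta}{r_f}.
\end{equation}
\end{maintheorem}

Theorem \ref{main;inequality} contains Theorem \ref{main;bandwidth} and says more. In contrapositive form, Theorem \ref{main;bandwidth} asserts that a $\sigma$-PIC band with $(k,\delta)$-convex boundary has $b_k=0$ if \eqref{delta;small} holds and the width exceeds the bound \eqref{width;bound}. But \eqref{delta;small} already contradicts \eqref{key;inequality}, so $b_k=0$ with no assumption on the width. In particular, no band satisfies all the hypotheses of Theorem \ref{main;bandwidth} at once. If the entry involving $r_f$ is deleted from \eqref{delta;small}, then examples do exist, and \eqref{key;inequality} bounds their focal radius by a multiple of $\delta/\sigma$; see Corollary \ref{thin}. The case $\delta=0$ of Theorem \ref{main;inequality} is the vanishing theorem \cite[Theorem 1]{CZ24}.

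The ingredients of the proof are classical. The estimate for the Weitzenb\"ock curvature is the computation of \cite{MW93}, in the quantitative form of \cite[Proposition 3.5]{CZ24}. The formula for the normal derivative of $|\omega|$ is the boundary term of the Bochner--Reilly formula \cite{Yano, RS}. We prove both below. De Lima \cite{dL} combined the same two facts with a Feynman--Kac formula to obstruct PIC metrics with two-convex boundary. The comparison on an inscribed ball is a quantitative version of Hopf's boundary point lemma \cite{Hopf}, with the cut locus handled as in Calabi \cite{Cal}. Inscribed balls were used by Chen \cite{Chen} to compensate for a non-convex boundary in eigenvalue estimates, and the choice of $r_f$ and $\Lambda$ as the controlling quantities comes from \cite{CZ24}. Wang \cite{Wang} applied the maximum principle and Hopf's lemma to the norm of a harmonic one-form on a manifold with mean convex boundary. What we add is the observation that these tools give \eqref{key;inequality}, and that this one estimate suffices for all four main theorems of \cite{CZ24}.

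We turn to the remaining two of those theorems. For even $n$ and nonnegative sectional curvature, Chow and Zhu bound the focal radius by $9\sqrt{n/\sigma}$ \cite[Theorems 3 and 4]{CZ24}. More recently, Chow and Wan \cite{CW26} proved a sharp bound for the two-sided focal radius of a hypersurface under other curvature assumptions, such as a positive PIC1 lower bound. Our argument improves the constant of Chow and Zhu, allows $n$ to be odd, and gives a bound independent of $n$ when $b_2\neq0$.

\begin{maintheorem}\label{main;focal}
Let $(M^n,g)$, $n\geq4$, be a compact $\sigma$-PIC manifold with boundary and with $Sec\geq0$. If $b_k(M)\neq0$ for some $k\in\{2,n-2\}$, then
\[ r_f(\partial M,M)\leq4\sqrt{\frac{n+1}{\sigma}}. \]
If $k=2$, then also $r_f(\partial M,M)\leq 8/\sqrt\sigma$.
\end{maintheorem}

\begin{maintheorem}\label{main;hypersurface}
Let $(M^n,g)$, $n\geq4$, be a $\sigma$-PIC manifold with $Sec\geq0$, and let $\Sigma\subset M$ be a closed embedded hypersurface with a unit normal field. If $b_k(\Sigma)\neq0$ for some $k\in\{2,n-2\}$, then
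\[ r_f(\Sigma,M)\leq8\sqrt{\frac{n+1}{\sigma}}<9\sqrt{\frac n\sigma}. \]
If $k=2$, then also $r_f(\Sigma,M)\leq16/\sqrt\sigma$.
\end{maintheorem}

The plan of the paper is as follows. Section \ref{section;pointwise} derives two differential inequalities for the norm of a harmonic form. Section \ref{section;bandwidth} applies the maximum principle to them and completes the proofs of Theorems \ref{main;bandwidth} and \ref{main;inequality}. Theorems \ref{main;focal} and \ref{main;hypersurface} are proved in Section \ref{section;focal}. Section \ref{section;example} gives an example in which $r_f$ has the order $\delta/\sigma$ allowed by \eqref{key;inequality}.

\bigskip

\section{Pointwise estimates}\label{section;pointwise}

In this section and the next, $(M^n,g)$ is a compact Riemannian manifold with nonempty smooth boundary. Forms are real, $\Delta=\operatorname{tr}\nabla^2$, and $\{\theta^i\}$ is the coframe dual to an orthonormal frame $\{e_i\}$. We quote two standard facts.

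\begin{theorem}[{Hodge theorem, \cite[Section 2.6]{Schwarz}}]\label{hodge}
Each class in $H^k(M;\R)$ contains exactly one $k$-form $\omega$, smooth up to the boundary, such that
\begin{equation}\label{harmonic}
d\omega=0,\qquad d^*\omega=0,\qquad i_\nu\omega=0\ \text{ on }\partial M.
\end{equation}
\end{theorem}

Orientability is not needed: on the orientation cover, the representative of a lifted class is invariant by uniqueness, so it descends to $M$.

\begin{lemma}[{Bochner formula, \cite[Chapter 9]{PP}}]\label{bochner}
Let $\mathcal R=dd^*+d^*d-\nabla^*\nabla$ be the Weitzenb\"ock curvature endomorphism. A closed and coclosed form $\omega$ satisfies
\[ \tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\langle\mathcal R\omega,\omega\rangle. \]
For any two-form $\omega$, with components $\omega_{ab}=\omega(e_a,e_b)$,
\begin{equation}\label{curvature;term}
\langle\mathcal R\omega,\omega\rangle=\sum_{a,b,c}Ric_{ab}\,\omega_{ac}\,\omega_{bc}-\frac12\sum_{a,b,c,d}R_{abcd}\,\omega_{ab}\,\omega_{cd}.
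\end{equation}
\end{lemma}

The curvature assumption enters through the following computation of Micallef and Wang \cite{MW93}.

\begin{proposition}\label{estimate;PIC}
If $n=2m\geq4$ and $M$ is $\sigma$-PIC, then $\mathcal R\geq(m-1)\sigma$ on forms of degree $2$ and of degree $n-2$.
\end{proposition}

\begin{proof}
The locally defined Hodge star is an isometry commuting with $\mathcal R$, so it is enough to treat a two-form $\omega$. At a given point, choose an orthonormal frame in which $\omega=\sum_{i=1}^m\omega_i\,\theta^{2i-1}\wedge\theta^{2i}$, and put
\[ S_{ij}=\sum_{a\in\{2i-1,2i\}}\ \sum_{b\in\{2j-1,2j\}}R_{abab},\qquad T_{ij}=R_{2i-1,2i,2j-1,2j}. \]
For $i\neq j$, Definition \ref{def;PIC} applied to the frames $\{e_{2i-1},e_{2i},e_{2j-1},\pm e_{2j}\}$ gives $S_{ij}-2|T_{ij}|\geq\sigma$. Moreover,
\begin{equation}\label{ricci;sum}
Ric_{2i-1,2i-1}+Ric_{2i,2i}=2T_{ii}+\sum_{j\neq i}S_{ij}.
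\end{equation}
Hence \eqref{curvature;term} yields
\begin{align*}
\langle\mathcal R\omega,\omega\rangle
&=\sum_i\omega_i^2\,(Ric_{2i-1,2i-1}+Ric_{2i,2i})-2\sum_{i,j}\omega_i\omega_jT_{ij}\\
&=\sum_{i<j}\Big((\omega_i^2+\omega_j^2)S_{ij}-4\omega_i\omega_jT_{ij}\Big)\\
&\geq\sum_{i<j}(\omega_i^2+\omega_j^2)\big(S_{ij}-2|T_{ij}|\big)\ \geq\ (m-1)\sigma|\omega|^2.\qedhere
\end{align*}
\end{proof}

We now pass from forms to functions.

\begin{proposition}\label{estimate;norm}
Suppose that $\mathcal R\geq\kappa$ on $k$-forms and that $\partial M$ is $(k,\delta)$-convex. Let $\omega$ be a $k$-form satisfying \eqref{harmonic}. Then, wherever $u=|\omega|$ is positive, it is smooth and satisfies
\begin{equation}\label{scalar;inequalities}
\Delta u\geq\kappa u\ \text{ in }M,\qquad\frac{\partial u}{\partial\nu}\leq\delta u\ \text{ on }\partial M.
\end{equation}
\end{proposition}

\begin{proof}
Since $|\nabla u|\leq|\nabla\omega|$, Lemma \ref{bochner} gives
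\[ u\Delta u=|\nabla\omega|^2-|\nabla u|^2+\langle\mathcal R\omega,\omega\rangle\geq\kappa u^2. \]

At a boundary point, choose an orthonormal frame with $e_n=\nu$ and $\nabla_{e_j}\nu=\lambda_je_j$ for $j<n$. Differentiating $i_\nu\omega=0$ along $\partial M$ gives $i_\nu\nabla_{e_j}\omega=-\lambda_j\,i_{e_j}\omega$ for $j<n$. Using $d\omega=\sum_j\theta^j\wedge\nabla_{e_j}\omega$ and $i_{e_n}\omega=0$, we get
\begin{align*}
0=\langle i_\nu d\omega,\omega\rangle
&=\langle\nabla_\nu\omega,\omega\rangle-\sum_{j=1}^n\langle i_\nu\nabla_{e_j}\omega,\,i_{e_j}\omega\rangle\\
&=u\frac{\partial u}{\partial\nu}+\sum_{j=1}^{n-1}\lambda_j|i_{e_j}\omega|^2.
\end{align*}
Write $\omega=\sum_I\omega_I\theta^I$, where $I$ runs over the $k$-element subsets of $\{1,\dots,n-1\}$. The last sum then equals $\sum_I\big(\sum_{j\in I}\lambda_j\big)\omega_I^2$, which is at least $-\delta u^2$.
\end{proof}

\bigskip

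\section{Bandwidth estimates}\label{section;bandwidth}

The only comparison result we need for Theorems \ref{main;bandwidth} and \ref{main;inequality} is the usual one for the distance from a point. We record it in Calabi's barrier form \cite{Cal}.

\begin{lemma}[Laplace comparison]\label{laplace}
Suppose that $Ric\geq-(n-1)\Lambda^2$. Let $q\in M$ and $\rho=\dist(q,\cdot)$, and let $x$ be a point with $\rho(x)<\dist(q,\partial M)$. For each $\varepsilon>0$ there is a smooth function $h\geq\frac12\rho^2$ near $x$ such that, at $x$,
\[ h=\tfrac12\rho^2,\qquad|\nabla h|=\rho,\qquad\Delta h\leq n+(n-1)\Lambda\rho+\varepsilon. \]
\end{lemma}

\begin{proof}
If $x=q$, take $h=\frac12\rho^2$. Otherwise let $c$ be a unit speed minimizing geodesic from $q$ to $x$; it stays away from $\partial M$. For small $s>0$, the function $\rho_s=s+\dist(c(s),\cdot)$ is smooth near $x$, and $\rho_s\geq\rho$ with equality at $x$. The Laplace comparison theorem \cite[Section 7.1]{PP} and the inequality $y\coth y\leq1+y$ give
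\[ \Delta\rho_s(x)\leq(n-1)\Big(\Lambda+\frac1{\rho(x)-s}\Big). \]
Take $h=\frac12\rho_s^2$ with $s$ sufficiently small.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{main;estimate}
Suppose that $Ric\geq-(n-1)\Lambda^2$ with $\Lambda\geq0$, that $\mathcal R\geq\kappa>0$ on $k$-forms, and that $\partial M$ is $(k,\delta)$-convex. If $b_k(M)\neq0$, then
\[ \kappa\leq\delta^2+(n-1)\Lambda\delta+\frac{n\delta}{r_f}. \]
\end{proposition}

\begin{proof}
Theorem \ref{hodge} provides a nonzero $k$-form $\omega$ satisfying \eqref{harmonic}. Let $p$ be a point where $u=|\omega|$ attains its maximum. By \eqref{scalar;inequalities} we have $\Delta u(p)>0$, so $p\in\partial M$.

Fix $a>\delta$ and $0<r<r_f$. Put $\gamma(t)=\exp_p(-t\nu)$, $q=\gamma(r)$ and $\rho=\dist(q,\cdot)$. A shortest path from $\partial M$ to $q$ is a normal geodesic of length at most $r$, so by Definition \ref{def;focal} it is $\gamma$. Thus $\dist(q,\partial M)=r$ and $\rho(\gamma(t))=r-t$ for $0\leq t\leq r$. On the compact ball $\{\rho\leq r\}$, consider
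\[ w=u\,\exp\Big(-\frac{a}{2r}\,\rho^2\Big). \]
On the sphere $\{\rho=r\}$ we have $w\leq w(p)$, by the choice of $p$. On the other hand, \eqref{scalar;inequalities} gives
\[ \frac{d}{dt}\Big|_{t=0}\log w(\gamma(t))=a-\frac1{u(p)}\frac{\partial u}{\partial\nu}(p)\geq a-\delta>0. \]
Therefore $w$ attains its maximum at a point $x$ with $\rho(x)<r$ and $u(x)>0$. This is an interior point of $M$.

Let $h$ be given by Lemma \ref{laplace}. Then $\log u-\frac ar h$ has a local maximum at $x$, so at $x$ we have
\begin{align*}
\kappa\leq\frac{\Delta u}{u}=|\nabla\log u|^2+\Delta\log u
&\leq\frac{a^2}{r^2}|\nabla h|^2+\frac ar\Delta h\\
&\leq a^2+(n-1)\Lambda a+\frac{(n+\varepsilon)a}{r}.
\end{align*}
Now let $\varepsilon\to0$, $a\to\delta$ and $r\to r_f$.
\end{proof}

\subsection{Proof of Theorem \ref{main;inequality}}
By Proposition \ref{estimate;PIC}, we may apply Proposition \ref{main;estimate} with $\kappa=\frac{n-2}{2}\sigma$. \qed

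\subsection{Proof of Theorem \ref{main;bandwidth}}
Suppose that $M$ satisfies the hypotheses but violates \eqref{width;bound}. The three bounds in \eqref{delta;small} give
\begin{equation}\label{arithmetic}
\delta^2+(n-1)\Lambda\delta+\frac{2n\delta}{r_f}<\frac\sigma4+\frac{n-2}{10}\sigma+\frac{n-3}{4}\sigma=\frac{7}{20}(n-2)\sigma.
\end{equation}
Since $\frac7{20}<\frac12$, this contradicts Theorem \ref{main;inequality}. \qed

\medskip

The failure of \eqref{width;bound} played no role, which proves the stronger statement made in the introduction.

\begin{remark}
The spare factor $2$ in \eqref{arithmetic} shows that Theorem \ref{main;bandwidth} also holds if the focal radius is measured on each boundary component separately, that is, if $r_f$ is replaced in \eqref{delta;small} by $r'=\min_\pm r_f(\partial_\pm M,M)$. Indeed, a shortest path between the two components is a normal geodesic that cannot be prolonged in $M$, so the width is at least $r'$. The two collars of any depth less than $r'/2$ are therefore disjoint, and $r_f\geq r'/2$.
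\end{remark}

Without the condition on $r_f$, the same inequality gives a metric estimate.

\begin{corollary}\label{thin}
Assume the hypotheses of Theorem \ref{main;bandwidth}, with the entry involving $r_f$ deleted from \eqref{delta;small}. Then
\[ r_f\leq\frac{80}{11}\cdot\frac\delta\sigma\leq\frac{10}{\sqrt\sigma}\,\tan^{-1}\left(\frac\delta{\sqrt\sigma}\right). \]
If moreover $(M,g)=(\Sigma\times[0,L],\,dt^2+g_t)$, then \eqref{width;bound} holds with $20$ in place of $51$.
\end{corollary}

\begin{proof}
Theorem \ref{main;inequality} gives
\[ \frac{n\delta}{r_f}\geq\Big(\frac{n-2}2-\frac14-\frac{n-2}{10}\Big)\sigma=\frac{8n-21}{20}\,\sigma\geq\frac{11n}{80}\,\sigma. \]
The second inequality of the corollary follows from $\tan^{-1}y\geq\frac\pi4y$ on $[0,1]$. For the last assertion, note that the width is $L=2r_f$.
\end{proof}

\bigskip

\section{Focal radius}\label{section;focal}

Theorem \ref{main;focal} has no convexity assumption. However, when $Sec\geq0$ the boundary becomes almost convex after it is pushed inwards, and then Proposition \ref{main;estimate} applies. We need two standard observations. Compare the first with \cite[Section 2]{CW26}, and the second with \cite{GW}.

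\begin{lemma}\label{odd}
Let $n\geq4$ and $m=\lfloor n/2\rfloor$. If $M^n$ is $\sigma$-PIC and $Sec\geq0$, then $\mathcal R\geq(m-1)\sigma$ on forms of degree $2$ and of degree $n-2$.
\end{lemma}

\begin{proof}
For even $n$ this is Proposition \ref{estimate;PIC}. For odd $n$, the only change in the proof is that the right-hand side of \eqref{ricci;sum} gains the term $R_{2i-1,n,2i-1,n}+R_{2i,n,2i,n}$, which is nonnegative.
\end{proof}

\begin{lemma}\label{parallel}
Let $M$ be compact with boundary and with $Sec\geq0$. For $0<t<r_f$, put $M_t=M\setminus\Phi(\partial M\times[0,t))$. Then $M_t$ is a deformation retract of $M$ with smooth boundary, $r_f(\partial M_t,M_t)\geq r_f-t$, and $\partial M_t$ is $(k,k/t)$-convex for $1\leq k\leq n-1$.
\end{lemma}

\begin{proof}
By the Gauss lemma, $\Phi^*g=ds^2+g_s$ on the embedded collar $\partial M\times[0,r_f)$. This gives the first two assertions. Let $X\perp\partial_s$ be a parallel unit field along an $s$-line, and put $y(s)=g(\nabla_X\partial_s,X)$. The Riccati equation gives
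\[ y'=-|\nabla_X\partial_s|^2-Sec(X,\partial_s)\leq-y^2. \]
If $y(t)>0$, then $y>0$ and $(1/y)'\geq1$ on $[0,t]$. Hence $y(t)\leq1/t$ in all cases. The outward normal of $\partial M_t$ is $-\partial_s$, so $A(X,X)=-y(t)\geq-1/t$.
\end{proof}

\subsection{Proof of Theorem \ref{main;focal}}
Let $m=\lfloor n/2\rfloor$ and $t=r_f/2$, which is finite because $M$ is compact. By Lemmas \ref{odd} and \ref{parallel}, Proposition \ref{main;estimate} applies to $M_t$ with $\kappa=(m-1)\sigma$, $\Lambda=0$ and $\delta=k/t$. Since $r_f(\partial M_t,M_t)\geq t$, it gives $(m-1)\sigma\leq(k^2+nk)/t^2$. Equivalently,
\[ \sigma r_f^2\leq\frac{4k(n+k)}{m-1}. \]
For $k=2$, the right-hand side is at most $8(2m+3)/(m-1)\leq56<64$. For either value of $k$, it is at most $8(n-1)(n-2)/(m-1)$. This equals $16(n-1)$ when $n$ is even, and equals $16\big(n+\frac2{n-3}\big)\leq16(n+1)$ when $n$ is odd. \qed

\subsection{Proof of Theorem \ref{main;hypersurface}}
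Let $0<L<r_f(\Sigma,M)$, and give $V=\Sigma\times[0,L]$ the metric $\Phi^*g=dt^2+g_t$. Then $V$ is $\sigma$-PIC with $Sec\geq0$, and $b_k(V)=b_k(\Sigma)\neq0$. The $t$-lines are geodesics normal to both ends, so $r_f(\partial V,V)=L/2$. Apply Theorem \ref{main;focal} to $V$ and let $L\to r_f(\Sigma,M)$. Finally, $64(n+1)<81n$ for $n\geq4$. \qed

\bigskip

\section{An example}\label{section;example}

We close by showing, in dimension four, that the hypotheses of Theorem \ref{main;inequality} and Corollary \ref{thin} can be satisfied, and that the corollary is optimal up to its numerical constant.

\begin{proposition}
Let $\sigma>0$ and $0<\delta<\sqrt\sigma/2$, and put $\ell=\frac1{\sqrt\sigma}\tan^{-1}\big(\frac{\delta}{\sqrt\sigma}\big)$. Let $g_0$ be a flat metric on $T^3$. Then the band
\[ M=T^3\times[-\ell,\ell],\qquad g=dt^2+\cos(\sqrt\sigma\,t)\,g_0 \]
has the following properties:
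\begin{itemize}
\item[(i)] $M$ is $\sigma$-PIC and $Ric>0$;
\item[(ii)] $b_2(M)=3$ and $\partial M$ is $(2,\delta)$-convex;
\item[(iii)] $r_f=\ell$, and the width is $2\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
The slices $T^3\times\{t\}$ are flat and umbilic, with principal curvature $\psi=-\frac{\sqrt\sigma}2\tan(\sqrt\sigma\,t)$ in the direction $\partial_t$. Thus $|\psi|\leq\delta/2$ on $M$, and $A=-\frac\delta2g$ on both boundary components. Planes tangent to a slice have curvature $-\psi^2$, and planes containing $\partial_t$ have curvature $-\psi'-\psi^2=\frac\sigma2+\psi^2$. Hence the Ricci eigenvalues are $\frac{3\sigma}2+3\psi^2$ and, with multiplicity three, $\frac\sigma2-\psi^2$. They are positive, and the scalar curvature is $3\sigma$. Since $g$ is locally conformally flat and $n=4$, the expression in Definition \ref{def;PIC} equals one third of the scalar curvature for every frame. The Betti number and property (iii) follow from the product structure.
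\end{proof}

\bigskip

\end{document}
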